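\documentclass[11pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\heading}[1]{\bigskip\begin{center}\textsc{#1}\end{center}}
\newenvironment{proof}{\noindent\emph{Proof.}}{\hfill$\blacksquare$\par\medskip}

\begin{document}
\title{\textbf{A short proof of the monodromy conjecture\\ for plane meromorphic germs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize\emph{\textbf{Abstract.---}
Gonz\'alez Villa and Lemahieu proved that every pole of the topological zeta function of a plane meromorphic germ induces an eigenvalue of monodromy. We give a short proof that works on any embedded resolution. The bounds on numerical data and the study of minimal resolution graphs are replaced by computing the arithmetic genus of two exceptional cycles.}}

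\heading{0. Introduction}

The topological zeta function of Denef and Loeser \cite{DL} is a rational function built from an embedded resolution of a holomorphic germ. Most of the denominators in its defining formula cancel. The monodromy conjecture offers a reason: a number $s_0$ should be a pole only if $e^{2\pi\mathrm{i}s_0}$ is an eigenvalue of a local monodromy of the germ.

For plane curves this was established by Loeser \cite{L}. Rodrigues \cite{Ro} found an elementary proof, of which Veys gives a streamlined account in \cite[Section 4]{Ve2}. Rodrigues sums Euler characteristics over the connected sets of exceptional curves whose multiplicities are divisible by the denominator of $s_0$. He concludes by means of Loeser's bounds $-1\le \nu_j-\frac{\nu_i}{N_i}N_j<1$, which hold when $E_j$ meets an exceptional curve $E_i$ of the minimal embedded resolution (see Section 1 for the notation). N\'emethi and Veys \cite{NV} obtain another proof from splice diagrams.

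Gonz\'alez Villa and Lemahieu \cite{GL} formulated the conjecture for meromorphic germs $P/Q$ and proved it in the plane. Their argument is the closest to ours, and the only one we know of for this theorem. Its main obstacle is that Loeser's bounds fail for $P/Q$. They recover the bounds on certain subgraphs from those for the curve $PQ=0$, using the structure of minimal resolution graphs and results of Delgado and Maugendre \cite{DM} on pencils. They also need a preliminary criterion for poles, in which double poles are treated separately.

In this article we prove their theorem without any of these ingredients. We keep Rodrigues's count of Euler characteristics, as adapted in \cite{GL}, and the standard residue computation. The new step is Proposition \ref{branch}. It says that if the numbers $\nu_i+s_0N_i$ are integers on a purely exceptional branch attached to a curve with candidate pole $s_0$, then the first of them equals $1$. Such a branch does not affect the residue. A similar passage from divisibility to equality appears in \cite{NV}, as the condition defining allowed differential forms. Here it follows from the inequality $m(m+1)\ge0$ for integers $m$. Apart from basic facts on blowing up surfaces, the only result we quote is the formula of A'Campo type for the monodromy zeta function, which \cite{GL} uses as well.

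Sections 1 and 2 recall the two zeta functions and the residue computation. Section 3 contains the new step, and the theorem is proved in Section 4.

\heading{1. Monodromy of a plane meromorphic germ}

Throughout, $f=P/Q$, where $P$ and $Q$ are nonzero holomorphic germs on $(\C^2,0)$ and $P(0)=0$. They need not be reduced or coprime. Taking $Q=1$ gives the holomorphic case.

\begin{definition}
An \emph{embedded resolution} of $f$ is a proper modification $\pi:X\to\mathcal U$ of a neighbourhood of $0$, with $X$ smooth, such that $\pi^{-1}\{PQ=0\}$ has normal crossings and $f\circ\pi$ is a holomorphic map to $\mathbb P^1$.
\end{definition}

We fix any such $\pi$. After shrinking $\mathcal U$ to a small ball, $\pi$ is a composition of blow-ups of points over the origin \cite[III.4]{BHPV}. Let $E_i$, $i\in S$, be the irreducible components of $\pi^{-1}\{PQ=0\}$. Each is either an exceptional curve, isomorphic to $\mathbb P^1$, or the strict transform of an irreducible component of the germ $\{PQ=0\}$. The \emph{numerical data} $N_i\in\Z$ and $\nu_i\in\Z_{>0}$ are defined by
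\[
F:=\operatorname{div}(f\circ\pi)=\sum_{i\in S}N_iE_i,\qquad
K:=\operatorname{div}\pi^*(dx\wedge dy)=\sum_{i\in S}(\nu_i-1)E_i .
\]
We put $S_0=\{i\in S\mid N_i>0\}$. For $I\subset S$ we put $E_I^\circ=\bigcap_{i\in I}E_i\setminus\bigcup_{j\notin I}E_j$, and we abbreviate $E_{\{i\}}^\circ$ to $E_i^\circ$.

The \emph{dual graph} $\mathcal G$ has vertex set $S$, with an edge $i\sim j$ when $i\ne j$ and $E_i$ meets $E_j$. It is a tree. The \emph{branches} at a vertex $v$ are the connected components of $\mathcal G\setminus\{v\}$. Each contains exactly one neighbour of $v$. If $E_i$ is exceptional and $i$ has $k_i$ neighbours, then $\chi(E_i^\circ)=2-k_i$.

\begin{definition}
The \emph{Milnor fibre} of $f$ (for the value $0$) at a point $p\in P^{-1}\{0\}$ is
\[
\mathcal M_p=\{z\mid \|z-p\|\le\epsilon,\ Q(z)\ne0,\ f(z)=c\},\qquad 0<|c|\ll\epsilon\ll1 .
\]
Moving $c$ once counterclockwise around $0$ induces the \emph{monodromy transformation} $h_f$ of $H_*(\mathcal M_p,\C)$. The \emph{monodromy zeta function} at the origin is
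\[
\zeta_f(t)=\prod_{q\ge0}\det\big(\mathrm{Id}-t\,h_f\mid H_q(\mathcal M_0,\C)\big)^{(-1)^q}.
\]
\end{definition}

These notions are due to Gusein-Zade, Luengo and Melle-Hern\'andez, who extended A'Campo's formula \cite{AC} to them.

\begin{theorem}\label{acampo}{\rm\cite[Theorem 1]{GZLM}}
One has
\[
\zeta_f(t)=\prod_{i\in S_0}\big(1-t^{N_i}\big)^{\chi(E_i^\circ\cap\pi^{-1}\{0\})}.
\]
\end{theorem}

\begin{example}\upshape
Let $f=(y^2-x^3)/x$. Three blow-ups resolve the cusp, and a fourth makes $f\circ\pi$ holomorphic. Let $E_5$ and $E_6$ be the strict transforms of the cusp and of the line. Then $\mathcal G$ is the chain $6\sim4\sim1\sim3\sim2$ together with the edge $3\sim5$, and
\[
\begin{array}{|c|c|c|c|c|c|c|}\hline
i&1&2&3&4&5&6\\ \hline
N_i&1&2&4&0&1&-1\\
\nu_i&2&3&5&3&1&1\\ \hline
\end{array}
\qquad\qquad
\zeta_f(t)=\frac{1-t^2}{1-t^4}=\frac1{1+t^2}.
\]
\end{example}

\heading{2. The topological zeta function and its residues}

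\begin{definition}{\rm\cite[Section 2]{GL}}
The \emph{local topological zeta function} of $f$ is
\[
Z_{top,f}(s)=\sum_{\substack{I\subset S\\ I\cap S_0\ne\emptyset}}\chi(E_I^\circ\cap\pi^{-1}\{0\})\prod_{i\in I}\frac1{N_is+\nu_i}.
\]
\end{definition}

As $f\circ\pi$ has no point of indeterminacy, a component with $N_i>0$ never meets one with $N_j<0$. So the nonzero terms involve only components with $N_i\ge0$, and every pole is a negative rational number.

From now on we fix a rational number $s_0<0$ and set
\[
\alpha_i=\nu_i+s_0N_i\quad(i\in S),\qquad \Delta=\sum_{i\in S}(1-\alpha_i)E_i=-K-s_0F .
\]
Notice that $\alpha_i=0$ forces $i\in S_0$. The next two lemmas are standard; compare \cite{Ve1}, \cite[Section 2]{GL} and \cite[Section 3]{FV}.

\begin{lemma}\label{relations}
Every exceptional curve $E_i$ satisfies $F\cdot E_i=(K+\Delta)\cdot E_i=0$ and
\begin{equation}\label{rel}
\sum_{j\sim i}(1-\alpha_j)=2+\alpha_iE_i^2 .
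\end{equation}
\end{lemma}
\begin{proof}
The divisor $F$ is principal and $K+\Delta=-s_0F$, which gives the first assertion. By adjunction $(K+E_i)\cdot E_i=-2$. Hence $(\Delta-E_i)\cdot E_i=2$, and this is (\ref{rel}).
\end{proof}

For an exceptional curve $E_v$ with $v\in S_0$, the terms of $Z_{top,f}$ with $v\in I$ add up to
\begin{equation}\label{Zv}
Z_v(s)=\frac1{N_vs+\nu_v}\Big[\,2-\sum_{j\sim v}\Big(1-\frac1{N_js+\nu_j}\Big)\Big].
\end{equation}

\begin{lemma}\label{residue}
Let $E_v$ be exceptional with $\alpha_v=0$. Suppose that either
\begin{enumerate}
\item[(a)] $\alpha_j=1$ for all neighbours $j$ of $v$ except at most one; or
\item[(b)] $\alpha_j=1$ for all neighbours $j$ of $v$ except two, for which $\alpha_j\notin\Z$.
\end{enumerate}
Then $\alpha_j\ne0$ for all $j\sim v$, and $Z_v$ has no pole at $s_0$.
\end{lemma}
\begin{proof}
Relation (\ref{rel}) reads $\sum_{j\sim v}(1-\alpha_j)=2$. So the values $\alpha_j\neq 1$ consist of a single $-1$ in case (a), and of a pair $\beta,-\beta$ with $\beta\ne0$ in case (b). At $s_0$ the square bracket in (\ref{Zv}) equals $2-2=0$ in case (a), and $2-(1-\beta^{-1})-(1+\beta^{-1})=0$ in case (b).
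\end{proof}

\heading{3. Some facts about exceptional cycles}

\noindent\textbf{(1) The genus of a cycle.} By a \emph{cycle} we mean a linear combination of exceptional curves with integer coefficients of any sign. The following classical computation bounds its arithmetic genus $1+\frac12D\cdot(D+K)$. For effective cycles the bound is that of Artin's rationality criterion \cite{Ar}, at a smooth point.

\begin{lemma}\label{genus}
Every cycle $D$ satisfies $D\cdot(D+K)\le0$. If $D$ has at least one positive coefficient, then $D\cdot(D+K)\le-2$ and $D^2<0$.
\end{lemma}
\begin{proof}
Let $e_k$ be the pull-back to $X$ of the curve created by the $k$-th blow-up. It is the strict transform of that curve plus an effective cycle made of curves created later. So the $e_k$ are effective and form a $\Z$-basis of the cycles. Moreover $e_k\cdot e_l=-\delta_{kl}$ by the projection formula, and $K=\sum_ke_k$. For $D=\sum_km_ke_k$ we get
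\[
D^2=-\sum_km_k^2,\qquad D\cdot(D+K)=-\sum_km_k(m_k+1).
\]
Each $m_k(m_k+1)$ is nonnegative, because $m_k$ is an integer. If $D$ has a positive coefficient, then some $m_k\ge1$, because the $e_k$ are effective.
\end{proof}

\noindent\textbf{(2) Integral branches.} The next statement takes the place of Loeser's bounds.

\begin{proposition}\label{branch}
Let $E_v$ be exceptional with $\alpha_v=0$. Let $B$ be a branch at $v$ such that $E_i$ is exceptional and $\alpha_i\in\Z$ for all $i\in B$. Then the neighbour $w$ of $v$ in $B$ has $\alpha_w=1$.
\end{proposition}
\begin{proof}
By hypothesis $D=\sum_{i\in B}(1-\alpha_i)E_i$ is a cycle, and $D\cdot E_v=1-\alpha_w$. As $\alpha_v=0$, the divisor $\Delta-D-E_v$ involves only components indexed outside $B\cup\{v\}$, and these do not meet $D$. Hence Lemma \ref{relations} gives
\[
D\cdot(D+E_v+K)=D\cdot(\Delta+K)=0 .
\]
Together with $E_v\cdot(E_v+K)=-2$, this yields
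\begin{align*}
D\cdot(D+K)&=-D\cdot E_v=\alpha_w-1,\\
(D+E_v)\cdot(D+E_v+K)&=D\cdot E_v-2=-\alpha_w-1 .
\end{align*}
By Lemma \ref{genus} the first number is at most $0$, so $\alpha_w\le1$. The second is at most $-2$, since $E_v$ has coefficient $1$ in $D+E_v$. So $\alpha_w\ge1$.
\end{proof}

\heading{4. Proof of the monodromy conjecture for plane meromorphic germs}

\begin{theorem}{\rm(Gonz\'alez Villa and Lemahieu \cite{GL})}
Let $f=P/Q$ be a meromorphic germ on $(\C^2,0)$. If $s_0$ is a pole of $Z_{top,f}$, then every neighbourhood of $0$ contains a point of $P^{-1}\{0\}$ at which $e^{2\pi\mathrm{i}s_0}$ is an eigenvalue of $h_f$.
\end{theorem}
\begin{proof}
Let $s_0<0$ be rational, and suppose that $\lambda=e^{2\pi\mathrm{i}s_0}$ is not an eigenvalue at any point of $P^{-1}\{0\}$ in some neighbourhood of $0$. We show that $s_0$ is not a pole. Consider
\[
T=\{i\in S_0\mid\alpha_i\in\Z\}=\{i\in S_0\mid\lambda^{N_i}=1\},
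\]
viewed as a full subgraph of $\mathcal G$. It contains every vertex $v$ with $\alpha_v=0$.

\medskip\noindent
\emph{Step 1. All $E_i$ with $i\in T$ are exceptional.}
Let $E_i$ be a strict transform with $N_i>0$. At a point $p\ne0$ of $\pi(E_i)\subset P^{-1}\{0\}$ we have $f=x^{N_i}$ in suitable local coordinates. So $\mathcal M_p$ consists of $N_i$ discs, which the monodromy permutes cyclically. Every $N_i$-th root of unity is then an eigenvalue at $p$. As $p$ can be taken arbitrarily close to $0$, we get $i\notin T$.

\medskip\noindent
\emph{Step 2. Exactly two edges of $\mathcal G$ leave each connected component $C$ of $T$. They join one vertex $r\in C$ to vertices $a,b$ with $\alpha_a,\alpha_b\notin\Z$.}
The cycle $A=\sum_{i\in C}N_iE_i$ has positive coefficients, so Lemmas \ref{relations} and \ref{genus} give
\[
0<-A^2=A\cdot(F-A)=\sum_{i\in C,\ j\notin C,\ i\sim j}N_iN_j .
\]
Thus some $r\in C$ has a neighbour $a\notin C$ with $N_a>0$. Since $C$ is a component of $T$, we have $a\notin T$, and so $\alpha_a\notin\Z$. The right-hand side of (\ref{rel}) for $E_r$ is an integer. Hence $r$ has a second neighbour $b$ with $\alpha_b\notin\Z$. In particular the number $n_C$ of edges leaving $C$ is at least $2$.

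The tree $C$ has $|C|-1$ edges, so
\[
\sum_{i\in C}\chi(E_i^\circ)=\sum_{i\in C}(2-k_i)=2|C|-2(|C|-1)-n_C=2-n_C .
\]
By Theorem \ref{acampo} and Step 1, the order of $\zeta_f$ at $t=\lambda^{-1}$ is $\sum_{i\in T}\chi(E_i^\circ)=\sum_C(2-n_C)$. This order is zero, since $\lambda$ is not an eigenvalue at the origin. Therefore $n_C=2$ for every $C$.

\medskip\noindent
\emph{Step 3. The function $Z_{top,f}$ is regular at $s_0$.}
Take a vertex $v$ with $\alpha_v=0$. Let $C$ be its component in $T$, with $r,a,b$ as in Step 2. A path starting at $v$ can leave $C$ only through $a$ or $b$. So a branch at $v$ containing neither $a$ nor $b$ lies in $C$. By Step 1 and Proposition \ref{branch}, the neighbour $w$ of $v$ in such a branch has $\alpha_w=1$.

If $v\ne r$, then $a$ and $b$ both lie in the branch containing $r$, and we are in case (a) of Lemma \ref{residue}. If $v=r$, we are in case (b). In both cases $Z_v$ is regular at $s_0$, and no neighbour $j$ of $v$ has $\alpha_j=0$.

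The vertices $v$ with $\alpha_v=0$ are thus pairwise non-adjacent, so their sums $Z_v$ have no term in common. No denominator of the remaining nonzero terms of $Z_{top,f}$ vanishes at $s_0$. Hence $s_0$ is not a pole.
\end{proof}

\noindent\textbf{Example 1 continued.} For $s_0=-3/2$ we have $(\alpha_1,\dots,\alpha_6)=(\frac12,0,-1,3,-\frac12,\frac52)$. So $T=\{2,3\}$, with $r=3$ and $\{a,b\}=\{1,5\}$. The vertex $v=2$ falls under case (a) of Lemma \ref{residue}, and its candidate pole cancels. Indeed
\[
Z_{top,f}(s)=\frac{7s+10}{3(s+1)(4s+5)} .
\]
The pole $-1$ gives the eigenvalue $1$ at the smooth points of the cusp. The pole $-5/4$ gives the eigenvalue $-\mathrm{i}$ at the origin. \hfill$\square$

\end{document}
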